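# Global deloopings of algebraic K-theory by isotropy separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwede proved that the global algebraic K-theory spectrum of a parsummable category is a restricted global Ω-spectrum. His proof reduces to the equivariant delooping theorem of Segal and Shimakawa, which contains the difficulty. We give a short proof of both. It is a single induction on the order of the group, carried out on spaces. It uses only elementary facts about $G$-CW complexes and two classical non-equivariant lemmas on bisimplicial sets.

## 1. Introduction

Schwede [Sch22] associates to every parsummable category $\mathcal C$ a symmetric spectrum $\mathbf K_{\rm gl}\mathcal C$. The definitions are recalled in §4. His main result is the global delooping theorem.

**Theorem A** ([Sch22, Theorem 4.15]). *For every parsummable category $\mathcal C$, the symmetric spectrum $\mathbf K_{\rm gl}\mathcal C$ is a restricted global Ω-spectrum. That is, for every finite group $G$, every finite $G$-set $A$ with a free orbit, and every finite $G$-set $B$, the adjoint structure map*
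$$(\mathbf K_{\rm gl}\mathcal C)(A)\longrightarrow \operatorname{map}_*\big(S^B,(\mathbf K_{\rm gl}\mathcal C)(A\sqcup B)\big)$$
*is a weak equivalence on $H$-fixed points for all $H\le G$.*

### Known proofs

Schwede checks that certain Γ-$G$-spaces are special. He then quotes the Segal–Shimakawa theorem that special Γ-$G$-spaces deloop by representation spheres. He uses it in the form [Sch18, Theorem B.65], which rests on the theory of cofibrant Γ-$G$-spaces in Appendix B of that book. I know of three approaches to such deloopings.

1. The classical proof is due to Segal [Seg78] and Shimakawa [Shi]. It is written out in detail by May, Merling and Osorno [MMO], and is followed in the recent paper [Ban]. It first establishes wedge and excision properties. It then proves a duality theorem for the unit sphere of a representation, by patching over an equivariant cover of that sphere.

2. Blumberg [Blu] and Dotto–Moi [DM] characterize the functors that deloop by representation spheres. They use, respectively, Atiyah duality for orbits and a homotopy theory of $G$-diagrams and equivariant cubes.

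3. Nardin [Nar, Appendix A] and Clausen–Mathew–Naumann–Noel [CMNN, Appendix A] identify spectral Mackey functors with $G$-spectra by ∞-categorical methods. In [CMNN, Propositions A.9–A.10], representation spheres are first shown to be dualizable. Their invertibility is then detected by symmetric monoidal geometric fixed point functors. To deduce Theorem A this way, one must also compare Mackey functors with the strict construction defining $\mathbf K_{\rm gl}\mathcal C$.

### What is new

The contribution is the argument of §3, which passes directly from the wedge and excision properties to equivariant deloopings. We keep the sphere fixed, insert a variable complex $X$ into the assembly map, and separate the isotropy of $X$.

* For $X$ induced from proper subgroups, the assertion is the induction hypothesis.
* For $X$ contractible on proper subgroups, the sphere can be replaced by its fixed sphere, and only ordinary loops remain.

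This needs no duality, covers, equivariant cubes, cofibrancy theory, model structures, stable categories or ∞-categories. The only property of the sphere that enters is that it is a finite complex whose fixed sets are spheres.

Isotropy separation is a classical method (see [tD]), and §3 can be viewed as an elementary counterpart of the use of geometric fixed points in [Nar, CMNN]. The lemmas of §2 go back to [Seg74, BF, Shi], and those of §4 to [Sch22]. All of them are proved here.

Sections 2–4 contain the whole proof of Theorem A. Section 5 deduces the remaining assertions of [Sch22, Theorem 4.15] and the identification of $\pi_0$ with Swan K-theory. The consistency and Barratt–Priddy–Quillen theorems of [Sch22] are separate results and are not treated.

### Conventions and tools

Throughout, $G$ is a finite group and spaces are compactly generated. We do not distinguish a simplicial set from its realization; realization commutes with fixed points.

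A *$G$-equivalence* is a $G$-map that is a weak equivalence on $H$-fixed points for all $H\le G$. A sequence of based maps $X\to Y\to Z$ with constant composite is a *fibre sequence* if the canonical map from $X$ to the homotopy fibre of $Y\to Z$ is a weak equivalence. A *$G$-fibre sequence* is defined in the same way, using $G$-equivalences.

We use the equivariant Whitehead theorem: a $G$-equivalence of based $G$-CW complexes is a based $G$-homotopy equivalence. We also use that, for a based $G$-CW complex $T$, the functor $\operatorname{map}_*(T,-)$ preserves $G$-equivalences, and hence $G$-fibre sequences. The only other inputs to Theorem A are the following two lemmas [Wal, Lemmas 5.1 and 5.2]; see also [BF, Appendix B].

**(R1)** A map of bisimplicial sets that is a weak equivalence $X_q\to Y_q$ for every $q$ induces a weak equivalence of diagonals.

**(R2)** Let $X\to Y\to Z$ be maps of based bisimplicial sets. Suppose that for every $q$ the sequence $X_q\to Y_q\to Z_q$ is a fibre sequence and $Z_q$ is connected. Then the diagonals form a fibre sequence.

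## 2. Wedges and excision

A *Γ-$G$-simplicial set* is a functor $F$ from finite based sets to $G$-simplicial sets with $F(*)=*$. If a subgroup $H$ acts on a finite set $S$, we give $F(S_+)$ the diagonal $H$-action. For $s\in S$, let $p_s\colon S_+\to 1_+$ send $s$ to $1$ and everything else to the basepoint. We call $F$ *special* if
$$P_S=(F(p_s))_{s\in S}\colon F(S_+)\longrightarrow \operatorname{map}(S,F(1_+))$$
is an $H$-equivalence for every $H\le G$ and every finite $H$-set $S$. This property passes to subgroups.

For a based $G$-space $X$, put
$$F(X)=\int^{n_+}F(n_+)\times X^n,$$
with the diagonal action. The *assembly map* is
$$\alpha\colon F(X)\wedge Y\to F(X\wedge Y),\qquad [f;x_1,\dots,x_n]\wedge y\mapsto[f;x_1\wedge y,\dots,x_n\wedge y].$$
It is associative, and natural for all based maps, equivariant or not. We write $\tilde\alpha\colon F(X)\to\operatorname{map}_*(Y,F(X\wedge Y))$ for its adjoint.

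A *complex* will mean a based $G$-simplicial set with finitely many simplices in each degree. We record two formal facts.

**(F1)** *For a complex $X$, the $G$-space $F(X)$ is the realization of $[q]\mapsto F(X_q)_q$.* Indeed, realization preserves colimits and finite products, and $\int^{n_+}F(n_+)_q\times (X_q)^n=F(X_q)_q$ by the Yoneda lemma. In particular, if $X$ has only one vertex, then so does $F(X)$, and every $F(X)^H$ is connected.

**(F2)** *$F$ takes $G$-equivalences of complexes to $G$-homotopy equivalences.* By the Whitehead theorem, it suffices to see that $F$ preserves based $G$-homotopies. This follows by assembling with $Y=[0,1]_+$.

For the rest of this section, $F$ is special.

**Lemma 1.** *For complexes $X,Y$ and a finite $G$-set $S$, the projections induce $G$-equivalences*

(a) $F(X\vee Y)\to F(X)\times F(Y)$,

(b) $F(S_+\wedge X)\to\operatorname{map}(S,F(X))$.

*Proof.* By (F1) and (R1), applied to fixed points, we may assume that $X=M_+$ and $Y=N_+$ for finite $G$-sets $M$ and $N$. Composing (a) with the $G$-equivalence $P_M\times P_N$ gives the $G$-equivalence $P_{M\sqcup N}$. Composing (b) with the $G$-equivalence $\operatorname{map}(S,P_M)$ gives the $G$-equivalence $P_{S\times M}$. ∎

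**Lemma 2.** *Let $K$ be a complex with one vertex, and put $\Phi(X)=F(K\wedge X)$.*

(a) *For complexes $X'\subset X$, the sequence $\Phi(X')\to\Phi(X)\to\Phi(X/X')$ is a $G$-fibre sequence.*

(b) *For every complex $X$ and every $d\ge0$, the map $\tilde\alpha\colon\Phi(X)\to\Omega^d\Phi(X\wedge S^d)$ is a $G$-equivalence. Here $G$ acts trivially on $S^d$.*

*Proof.* (a) By (F1), $\Phi(X)^H$ is the diagonal of $[q]\mapsto\Phi(X_q)^H$. In each degree, $X_q=X'_q\vee(X/X')_q$ as based $G$-sets. By Lemma 1(a), the sequence
$$\Phi(X'_q)^H\to\Phi(X_q)^H\to\Phi((X/X')_q)^H$$
is therefore equivalent to the inclusion of one factor of a product, followed by the projection to the other. So it is a fibre sequence. Its base is connected, because $K\wedge(X/X')_q$ has one vertex. Now apply (R2).

(b) By iteration we may assume $d=1$. Let $I=\Delta^1$, based at $0$. Let $r\colon\Phi(X\wedge I)\to\Phi(X\wedge S^1)$ be induced by the quotient map. Its homotopy fibre $P$ consists of the pairs $(y,w)$ with $w$ a path from $r(y)$ to the basepoint. Consider the $G$-homotopy
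$$h_s\colon\Phi(X)\to P,\qquad h_s(x)=\big(\alpha(x\wedge s),\ t\mapsto r\alpha(x\wedge(s+t-st))\big).$$
The map $h_1$ is a $G$-equivalence by (a), applied to $X\subset X\wedge I$. The map $h_0$ is $\tilde\alpha$ followed by the inclusion $\Omega\Phi(X\wedge S^1)\to P$. This inclusion is a $G$-equivalence, since $\Phi(X\wedge I)$ is $G$-contractible by (F2). Hence $\tilde\alpha$ is a $G$-equivalence. ∎

## 3. Equivariant deloopings

**Theorem B.** *Let $F$ be a special Γ-$G$-simplicial set and $K$ a complex with one vertex. Let $T$ be a finite complex such that $T^H$ is homotopy equivalent to a sphere for every $H\le G$. Then*
$$\tilde\alpha\colon F(K)\longrightarrow\operatorname{map}_*(T,F(K\wedge T))$$
*is a $G$-equivalence.*

*Proof.* We use induction on $|G|$, for all $F$, $K$ and $T$ at once. Put $\Phi(X)=F(K\wedge X)$. For every complex $X$, consider the adjoint assembly map
$$\theta_X\colon\Phi(X)\longrightarrow\operatorname{map}_*(T,\Phi(X\wedge T)).$$
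The complex $K\wedge X$ has one vertex. So by induction, $\theta_X^H$ is a weak equivalence for all $X$ and all proper subgroups $H$.

Call $X$ *good* if $\theta_X^G$ is a weak equivalence. By (F2), goodness is invariant under $G$-equivalences. We must show that $S^0$ is good.

**Step 1. If $X'\subset X$, and $X'$ and $X/X'$ are good, then $X$ is good.**

By Lemma 2(a), the maps $\theta^G_{X'}$, $\theta^G_X$ and $\theta^G_{X/X'}$ form a map of fibre sequences. The three sources are connected by (F1). So the two outer targets are connected, and therefore the middle one is too. The five lemma gives the claim.

**Step 2. If $S$ is a finite $G$-set with $S^G=\emptyset$, then $S_+\wedge X$ is good for every $X$.**

Apply Lemma 1(b) to $K\wedge X$ and to $K\wedge X\wedge T$. By naturality of assembly, this identifies $\theta_{S_+\wedge X}$ with $\operatorname{map}(S,\theta_X)$, up to $G$-equivalence. On $G$-fixed points, the latter map is $\prod_s\theta_X^{G_s}$, where $s$ runs over orbit representatives. Each stabilizer $G_s$ is a proper subgroup, so this is a weak equivalence.

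**Step 3. If $X^H$ is contractible for all proper subgroups $H$, then $X$ is good.**

The inclusion $j\colon T^G\to T$ gives a commutative square
$$
\begin{array}{ccc}
\Phi(X)^G&\xrightarrow{\ \theta_X^G\ }&\operatorname{map}_*(T,\Phi(X\wedge T))^G\\[3pt]
{\scriptstyle\tilde\alpha}\big\downarrow&&\big\downarrow{\scriptstyle j^*}\\[3pt]
\operatorname{map}_*(T^G,\Phi(X\wedge T^G))^G&\xrightarrow{\ j_*\ }&\operatorname{map}_*(T^G,\Phi(X\wedge T))^G .
\end{array}
$$
The three maps other than $\theta^G_X$ are weak equivalences, for the following reasons.

* For $\tilde\alpha$ this is Lemma 2(b), since $T^G\simeq S^d$ with trivial action.
* The map $X\wedge T^G\to X\wedge T$ is an isomorphism on $G$-fixed points. For proper $H$, both sides have contractible $H$-fixed points. So it is a $G$-equivalence, and $j_*$ is a weak equivalence by (F2).
* Put $Z=\Phi(X\wedge T)$. For proper $H$, the space $Z^H$ is contractible, by (F2) for the group $H$. The complex $T$ arises from $T^G$ by attaching finitely many cells $G/H\times D^n$ with $H$ proper. So $j^*$ is a finite composite of pullbacks of the acyclic fibrations $\operatorname{map}(D^n,Z^H)\to\operatorname{map}(\partial D^n,Z^H)$.

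**Step 4. $S^0$ is good.**

For a finite $G$-set $S$, let $ES$ be the usual simplicial set with $(ES)_q=S^{q+1}$. Then $(ES)^H=E(S^H)$ is contractible whenever $S^H\neq\emptyset$. Take
$$S=\coprod_{H\lneq G}G/H,\qquad S'=S\sqcup G/G .$$
The subquotients of the skeleton filtration of $ES_+$ have the form $N_+\wedge\Delta^n/\partial\Delta^n$ with $N\subset S^{n+1}$, so that $N^G=\emptyset$. By Steps 1 and 2, every skeleton is good.

By (F1), the functors $\Phi(-)$ and $\Phi(-\wedge T)$ take the skeleton filtration to exhaustive filtrations by subcomplexes. Since $T$ is compact, the homotopy groups of the source and target of $\theta^G$ commute with this union. Hence $ES_+$ is good.

The quotient $ES'_+/ES_+$ is good by Step 3. So $ES'_+$ is good by Step 1. Finally, $ES'_+\to S^0$ is a $G$-equivalence. ∎

For a finite $G$-set $B$, the sphere $S^B=\mathbb R[B]\cup\{\infty\}$ is the realization of $\bigwedge_{b\in B}\Delta^1/\partial\Delta^1$, with $G$ permuting the factors. Its $H$-fixed set is the sphere $S^{B/H}$, and it has one vertex if $B\ne\emptyset$. So Theorem B applies to $K=S^A$ and $T=S^B$ whenever $A\neq\emptyset$. This is the only case we need.

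*Remark.* Every representation sphere $S^V$ can serve as $T$: take the barycentric subdivision of the boundary of an invariant polytope around the origin in $V\oplus\mathbb R$ that has $(0,1)$ as a vertex. Then $S^1\wedge S^V$ can serve as $K$. So Theorem B contains the Segal–Shimakawa delooping theorem for Γ-$G$-simplicial sets, for all representations.

## 4. Proof of Theorem A

### Definitions

We recall the objects in the statement from [Sch22, §§2–4]. Let $\omega=\{0,1,2,\dots\}$. Let $\mathcal M$ be the category whose objects are the injections $\omega\to\omega$, with exactly one morphism between any two objects. It is strict monoidal under composition.

An *$\mathcal M$-category* is a small category $\mathcal C$ with a strict $\mathcal M$-action. The action gives functors $u_*$ and natural isomorphisms $[v,u]\colon u_*\Rightarrow v_*$ satisfying
$$w_*[v,u]^x=[wv,wu]^x,\qquad [v,u]^{w_*x}=[vw,uw]^x. \tag{1}$$
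For each countably infinite set $U$, fix a bijection with $\omega$, and write $\mathcal C[U]$ for a copy of $\mathcal C$. The notation $u_*$ and $[v,u]$, and the rules (1), then extend to injections between countably infinite sets. In particular, a $G$-action on $U$ makes $\mathcal C[U]$ a $G$-category.

An object $x$ is *supported on* $D\subset\omega$ if $u_*x=x$ for every injection $u$ that fixes $D$ pointwise. The $\mathcal M$-category is *tame* if every object is supported on a finite set. The *support* of $x$ is the intersection of all such finite sets.

A *parsummable category* is a tame $\mathcal M$-category with an $\mathcal M$-fixed object $0$ and an $\mathcal M$-equivariant sum functor. The sum is defined on the full subcategory of pairs with disjoint supports, and it is strictly unital, associative and commutative.

For a finite set $S$, let $\gamma(S_+)\subset\mathcal C^S$ be the full subcategory of tuples with pairwise disjoint supports. Based maps act by summing over fibres. This makes $\gamma$ a functor from finite based sets to $\mathcal M$-categories. For a countably infinite $G$-set $U$, we obtain a Γ-$G$-simplicial set
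$$F_U(S_+)=\text{nerve of }\gamma(S_+)[U].$$
For a non-empty finite set $A$, the definition of the K-theory spectrum is
$$(\mathbf K_{\rm gl}\mathcal C)(A)=F_{\omega^A}(S^A).$$
Permutations of $A$ act on both $\omega^A$ and $S^A$. The value at the empty set plays no role here. The adjoint structure map is
$$F_{\omega^A}(S^A)\xrightarrow{\ i_*\ }F_{\omega^{A\sqcup B}}(S^A)\xrightarrow{\ \tilde\alpha\ }\operatorname{map}_*\big(S^B,F_{\omega^{A\sqcup B}}(S^A\wedge S^B)\big), \tag{2}$$
where $i\colon\omega^A\to\omega^{A\sqcup B}$ is extension by zero.

### The proof

A countable $G$-set is *universal* if every subgroup is the stabilizer of infinitely many points. Counting orbits shows that any two universal $G$-sets are isomorphic, and that every countable $G$-set embeds in each of them. A universal $G$-set is also universal for every subgroup.

If a finite $G$-set $A$ contains a point $a$ with trivial stabilizer, then $\omega^A$ is universal. Indeed, for each $n\ge1$, the function with value $n$ on $Ha$ and $0$ elsewhere has stabilizer $H$.

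**Lemma 3.** *Any two $G$-injections $u,v\colon U\to V$ of countably infinite $G$-sets induce $G$-homotopic maps $F_U(X)\to F_V(X)$. If $U$ and $V$ are universal, these maps are $G$-homotopy equivalences.*

*Proof.* For $g\in G$, the rules (1) give
$$g_*[v,u]^x=[gv,gu]^x=[vg,ug]^x=[v,u]^{g_*x}.$$
So $[v,u]$ defines $G$-homotopies $F_U(n_+)\times\Delta^1\to F_V(n_+)$. They are natural in $n_+$, so they pass to the coend. If $U$ and $V$ are universal, compare $u$ with a $G$-bijection $v$. ∎

**Lemma 4.** *If $U$ is universal, then $F_U$ is special.*

*Proof.* We first note that if $x$ is supported on a finite set $D$, then $u_*x$ is supported on $u(D)$. Choose a bijection $\sigma$ that agrees with $u$ on $D$. If $w$ fixes $u(D)$ pointwise, then $\sigma^{-1}wu$ fixes $D$ pointwise, so $w_*u_*x=\sigma_*x$. This applies in particular to $w=1$. Hence $w_*u_*x=u_*x$.

Now let $H\le G$, and let $S$ be a finite $H$-set. The map $P_S$ is the nerve of the full inclusion $\gamma(S_+)[U]\subset\mathcal C[U]^S$. Here $H$ acts by $(h\cdot x)_{hs}=h_*x_s$.

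Choose an $H$-injection $\psi\colon S\times U\to U$, and put $\psi_s=\psi(s,-)$. The maps $\psi_s$ have disjoint images. So by the first paragraph, $(x_s)_s\mapsto((\psi_s)_*x_s)_s$ defines a functor
$$R\colon\mathcal C[U]^S\to\gamma(S_+)[U].$$
The morphisms $([\psi_s,1]^{x_s})_s$ form natural transformations $\mathrm{id}\Rightarrow P_SR$ and, by fullness, $\mathrm{id}\Rightarrow RP_S$. Since $h\psi_s=\psi_{hs}h$, the rules (1) give
$$h_*(\psi_s)_*=(\psi_{hs})_*h_*,\qquad h_*[\psi_s,1]^{x_s}=[\psi_{hs},1]^{h_*x_s}.$$
So $R$ and both transformations are $H$-equivariant. Hence $P_S$ is an $H$-homotopy equivalence. ∎

**Proof of Theorem A.** Since $A$ has a free orbit, $\omega^A$ and $\omega^{A\sqcup B}$ are universal. The first map in (2) is a $G$-equivalence by Lemma 3. The second is a $G$-equivalence by Lemma 4 and Theorem B. ∎

The partial sum enters the proof only through Lemma 4. So the same argument proves the version for arbitrary globally special Γ-$\mathcal M$-categories in [Sch22, §3], where the conclusion of Lemma 4 is the hypothesis.

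## 5. Complements

For a $G$-symmetric spectrum $E$ and $k\ge0$, recall that
$$\pi_k^GE=\operatorname{colim}_A[S^k\wedge S^A,E(A)]^G,\qquad \pi_{-k}^GE=\operatorname{colim}_A[S^A,E(\{1,\dots,k\}\sqcup A)]^G.$$
Here $A$ runs over the finite $G$-subsets of a universal $G$-set. Those with a free orbit are cofinal. The spectrum is *$G$-semistable* if the equivariant self-injections of the universal set act trivially on the homotopy groups, for $G$ and its subgroups.

Fix a universal $G$-set $U$, and let $F_U(\mathbb S)$ be the $G$-symmetric spectrum $A\mapsto F_U(S^A)$. The next statement supplies the remaining assertions of [Sch22, Theorem 4.15].

**Corollary 5.** *The maps*
$$F_{\omega^A}(S^A)\longrightarrow F_{U\sqcup\omega^A}(S^A)\longleftarrow F_U(S^A)$$
*form $G$-stable equivalences connecting $\mathbf K_{\rm gl}\mathcal C$ and $F_U(\mathbb S)$. The spectrum $\mathbf K_{\rm gl}\mathcal C$ is $G$-semistable, and $\pi^G_{-k}\mathbf K_{\rm gl}\mathcal C=0$ for $k\geq1$.*

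*Proof.* By Lemma 3, both maps are $G$-homotopy equivalences when $A$ has a free orbit. So they induce isomorphisms on $\pi^H_*$ for all $H\le G$. Every such morphism of $G$-symmetric spectra is a $G$-stable equivalence [Hau, Theorem 3.36].

The spectrum $F_U(\mathbb S)$ underlies an orthogonal $G$-spectrum. So an injection acts on a class represented at level $A$ through the induced isometric embedding of $\mathbb R[A]$. Any two such equivariant embeddings are homotopic through equivariant isometric embeddings, once the target is enlarged. The action is therefore trivial, which proves semistability.

Finally, let $k\ge1$, let $A$ have a free orbit, and put $V=\omega^{\{1,\dots,k\}\sqcup A}$. Theorem B and (F1) give
$$[S^A,F_V(S^k\wedge S^A)]^G\cong\pi_0\big(F_V(S^k)^G\big)=*.$$
Passing to the colimit proves the last claim. ∎

We also recover the identification with Swan K-theory. The argument follows [Sch22, §6 and Appendix], with Theorem B in place of the quoted delooping theorem.

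Put $P(G)=\pi_0(\mathcal C[U]^G)$. This is an abelian monoid under the sum of disjointly supported representatives. Let $W$ be any countably infinite $G$-set. A $G$-fixed object $x$ of $\mathcal C[W]$ defines a class $[x]\in P(G)$, by pushing forward along a $G$-injection $W\to U$. By Lemma 3, the choice of injection does not matter.

Restriction along a homomorphism $L\to G$ regards $x$ as an $L$-fixed object. If instead $W$ is an $H$-set and $x$ is $H$-fixed, the transfer of $[x]$ is the class of
$$\sum_{gH\in G/H}[g,-]_*x\ \in\ \mathcal C[G\times_HW]^G .$$
The *Swan K-theory global functor* is the group completion of $P$ with these operations.

**Corollary 6.** *There are group completions $\beta\colon P(G)\to\pi_0^G\mathbf K_{\rm gl}\mathcal C$ that commute with all restrictions and transfers.*

*Proof.* Let $A$ be a non-empty finite $G$-set and $x\in\mathcal C[\omega^A]^G$. Define $\beta[x]$ as the class of $\alpha(x\wedge-)\colon S^A\to F_{\omega^A}(S^A)$. By semistability, the embedding of $A$ into the universal set is immaterial. Enlarging $A$ only pushes $x$ forward. So $\beta$ is well defined by Lemma 3, and it commutes with restrictions by construction.

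Write $F=F_U$. By Lemma 3, the isomorphisms of Corollary 5 turn $\beta$ into the stabilization maps $\pi_0(F(S^0)^H)\to\pi_0^HF(\mathbb S)$, for $H\le G$.

By Theorem B, $\pi_0^GF(\mathbb S)=\pi_1(F(S^1)^G)$. The space $F(S^1)^G$ is the realization of $[q]\mapsto F(q_+)^G$, which is a point in degree $0$. By van Kampen's theorem, its fundamental group is generated by $\pi_0(F(1_+)^G)=P(G)$. There is one relation $[x][y]=[x+y]$ for each element of $\pi_0(F(2_+)^G)=P(G)^2$. So $\beta$ is a group completion.

It remains to treat transfers. Let $p,\nabla\colon G/H_+\to S^0$ be the projection $p_{eH}$ and the fold map. For a $G$-spectrum $E$, the transfer is by definition $\nabla_*$ composed with the inverse of the Wirthmüller isomorphism
$$p_*\operatorname{res}^G_H\colon\pi_0^G(E\wedge G/H_+)\to\pi_0^HE.$$
Take $E=F(\mathbb S)$, and put $E'(A)=F(S^A\wedge G/H_+)$. By Lemma 1(b), the map $p_*\operatorname{res}^G_H\colon\pi_0^GE'\to\pi_0^HE$ is also bijective. The assembly map $E\wedge G/H_+\to E'$ commutes with $p$ and $\nabla$. So we may compute the transfer using $E'$.

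Let $x\in\mathcal C[W]^H$, and embed $G\times_HW$ into $U$. The tuple $z=([g,-]_*x)_{gH}$ is a $G$-fixed vertex of $F(G/H_+)$. Its image under $p$ represents $[x]$, and its image under $\nabla$ represents $\operatorname{tr}_H^G[x]$. Stabilizing $z$ gives $\operatorname{tr}^G_H\beta[x]=\beta\operatorname{tr}^G_H[x]$. ∎
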